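\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\h}{\underline{h}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\rIH}{\widetilde{\mathit{IH}}{}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\dual}{\mathbf{D}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Supp}{Supp}
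\DeclareMathOperator{\lcdef}{lcdef}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Hodge symmetry for singular spaces, entry by entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that each symmetry of the Hodge-Du Bois diamond follows from the vanishing of an explicit set of Hodge numbers of the stalks of the intersection complex. This gives the symmetry theorem of Park and Popa under a weaker hypothesis, adapted to each entry, and for all compact K\"ahler spaces. For complete varieties with arbitrary singularities, we find sharp regions of the diamond outside of which cohomology and intersection cohomology agree. For projective varieties we also show that symmetry is equivalent to Poincar\'e duality, and that it puts no bound on the local invariants.
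\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hodge numbers of a compact K\"ahler manifold are equal in groups of four. We study what has to be asked of the singularities of a complex space in order for one given group to remain equal.

Let $X$ be a reduced compact complex space of pure dimension $n$, with Du Bois complexes $\DB_X^p$. Set $H^{p,q}(X)=\HH^q(X,\DB_X^p)$ and $\h^{p,q}(X)=\dim H^{p,q}(X)$. We say that the Hodge-Du Bois diamond of $X$ is \emph{symmetric at $(p,q)$} if
$$\h^{p,q}(X)=\h^{q,p}(X)=\h^{n-p,n-q}(X)=\h^{n-q,n-p}(X).$$

Park and Popa \cite[Theorem A]{PP} proved symmetry at all $(p,q)$ with $p\le m$ when $X$ is a normal projective variety with pre-$m$-rational singularities. This hypothesis is the vanishing
\begin{equation}\tag{$*$}\label{eqn:star}
\cH^j\big(\DD_X(\DB_X^{n-i})\big)=0
\end{equation}
for all $i\le m$ and all $j>0$, where $\DD_X=R\cH om(\,\cdot\,,\omega_X^\bullet)[-n]$. They also showed that such an $X$ is a rational homology manifold if $m\ge (n-2)/2$. Three of the four numbers had been compared earlier by Friedman-Laza \cite{FL} and Shen-Venkatesh-Vo \cite{SVV}. The proof in \cite{PP} uses only \emph{condition $D_m$}, which asks that the map $\gamma^p\colon \DB_X^p\to I\DB_X^p$ to the intersection Du Bois complex be an isomorphism for $p\le m$. An equivalent condition is studied by Dirks-Olano-Raychaudhury \cite{DOR}.

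These hypotheses involve entire complexes, and the conclusions concern entire layers of the diamond, starting from its boundary. We treat the entries separately, and we remove the projectivity assumption.

\smallskip
\noindent
{\bf Symmetry via partial rationality.}
Fujiki's class $\mathscr C$ consists of the compact spaces bimeromorphic to a compact K\"ahler manifold. It contains all compact K\"ahler spaces and all complete varieties.

\begin{ithm}\label{thm:A}
Let $X$ be a normal space of dimension $n$ in the class $\mathscr C$, and let $0\le p\le q\le n$. If \eqref{eqn:star} holds for
$$0\le i\le p\quad\text{and}\quad \max\{i,1\}\le j\le p+q-i,$$
then the Hodge-Du Bois diamond of $X$ is symmetric at $(p,q)$.

If \eqref{eqn:star} holds for all $i\ge 0$ and $\max\{i,1\}\le j\le n-1-i$, then $X$ is a rational homology manifold.
\end{ithm}

This contains both assertions of \cite[Theorem A]{PP}. For $p=0$ the hypothesis says that $R^jf_*\cO_Y=0$ for $1\le j\le q$, where $f\colon Y\to X$ is a resolution. For projective $X$, the case $p=0$ and $q\le 2$ is contained in work of Jung-Saito \cite[\S\S1--2]{JS}. In the class $\mathscr C$, the purity of $H^2(X,\Q)$ for rational singularities is in \cite[Lemma 2.1]{BL}.

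\smallskip
\noindent
{\bf Symmetry via local Hodge numbers.}
Theorem \ref{thm:A} comes from a pointwise criterion. For $x\in X$, let $\rIH^k_x$ be the stalk $\cH^{k-n}(\IC_X)_x$, taken modulo the constants when $k=0$. It is a mixed Hodge structure of weights $\le k$. We define the \emph{local Hodge numbers}
$$\ell^{a,b}(x)=\dim\gr_F^a\rIH_x^{a+b},\qquad \ell^{a,b}_{\pure}(x)=\dim\gr_F^a\gr^W_{a+b}\rIH_x^{a+b}.$$
We say that $X$ satisfies \emph{condition $D_{p,q}$} if
$$\ell^{a,b}(x)=0\quad\text{for all } x\in X,\ a\le p,\ b\le q.$$

\begin{ithm}\label{thm:B}
Let $X$ be a compact complex space of pure dimension $n$ satisfying $D_{p,q}$. Then for every holomorphic vector bundle $\cE$ on $X$, the map
$$\HH^t(X,\DB_X^s\otimes\cE)\to\HH^t(X,I\DB_X^s\otimes\cE)$$
is an isomorphism for $(s,t)=(p,q)$ and for $(s,t)=(n-q,n-p)$.

If $X$ is in the class $\mathscr C$, it follows that $\h^{p,q}(X)=\h^{n-q,n-p}(X)$. If $D_{q,p}$ holds as well, the diamond is symmetric at $(p,q)$.
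\end{ithm}

Condition $D_m$ is equivalent to $D_{m,n}$, and it implies $D_{n,m}$; see Corollary \ref{cor:equiv}. Thus the $D_m$ form of the Park-Popa theorem also holds in the class $\mathscr C$. Theorem \ref{thm:B} can moreover give symmetry deep inside a diamond whose boundary is not symmetric. For each $k\ge 3$, Example \ref{ex:cone} gives spaces satisfying $D_{k-1,k-1}$, hence symmetric on the square $[0,k-1]^2$, which are not symmetric at $(0,k)$.

Condition $D_m$ may also be allowed to fail on a subset. Let $\lcdef(X)$ be the local cohomological defect, that is, the largest $j$ with ${}^p\cH^{n-j}(\Q_X)\ne0$.

\begin{icor}\label{cor:C}
Let $X$ be an equidimensional space in the class $\mathscr C$ which satisfies $D_m$ outside a closed analytic subset of codimension $\ge c$. Then its diamond is symmetric at $(p,q)$ whenever
$$\min\{p,q\}\le m\quad\text{and}\quad p+q\le c-2-\lcdef(X).$$
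\end{icor}

For projective $X$, two extreme cases are proved by different methods in \cite[\S\S7--8]{PP}: the case where the subset is empty, and the case where it is the singular locus.

\smallskip
\noindent
{\bf The sharp range for arbitrary singularities.}
For algebraic varieties there is a statement with no hypothesis on the singularities. Write $\IH^{p,q}(X)=\HH^q(X,I\DB_X^p)$, and let $\gamma^{p,q}\colon H^{p,q}(X)\to\IH^{p,q}(X)$ be the natural map. Whenever the set $\{x:\ell^{a,b}(x)\neq0\}$ is nonempty, of dimension $d$, draw the square
$$[a,a+d]\times[b,b+d]\subset\mathbb Z^2.$$
Let $\Sigma(X)$ be the union of these squares, and define $\Sigma_\pure(X)$ in the same way from $\ell^{a,b}_\pure$.

\begin{ithm}\label{thm:D}
(i) Let $X$ be a complete equidimensional variety. Then $\gamma^{p,q}$ is injective if $(p,q-1)\notin\Sigma(X)$, and surjective if $(p,q)\notin\Sigma_\pure(X)$.

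\noindent
(ii) Let $(Z,z)$ be any equidimensional isolated singularity, and let $d\ge0$. There is a singular projective variety $X$, all of whose singularities are analytically isomorphic to $(Z,z)\times(\C^d,0)$, such that $\gamma^{p,q}$ is injective only if $(p,q-1)\notin\Sigma(X)$. If $(Z,z)$ is quasi-homogeneous, one can arrange in addition that $\gamma^{p,q}$ is surjective only if $(p,q)\notin\Sigma_\pure(X)$.
\end{ithm}

\smallskip
\noindent
{\bf The converse.}
Symmetry forces a projective variety to be a rational homology manifold if it is one outside a finite set \cite[\S10]{PP}. Under the same finiteness assumption, \cite[Theorem A]{DOR} characterizes $D_m$ by a partial Poincar\'e duality. For arbitrary singularities we have the following.

\begin{ithm}\label{thm:E}
Let $X$ be a projective variety of pure dimension $n$, and let $m\ge0$. The following are equivalent:

\noindent
(i) The diamond of $X$ is symmetric at all $(p,q)$ with $p\le m$.

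\noindent
(ii) The cup product pairing $H^{p,q}(X)\times H^{n-p,n-q}(X)\to\C$ is perfect whenever $\min\{p,q\}\le m$.

If they hold, then the locus where $D_m$ fails has no isolated points.
\end{ithm}

This locus can be a curve (Example \ref{ex:curve}). In fact, symmetry of the whole diamond puts no upper bound on the local Hodge numbers of a normal variety (Proposition \ref{prop:no-converse}). This is why sharpness in Theorem \ref{thm:D} is stated for a given type of singularity, and not for a given variety.

\smallskip
\noindent
{\bf Method.}
As in \cite{PP}, we study the cone of $\Q_X\to\IC_X[-n]$. We cut it into extensions by zero of variations of Hodge structure, and compute these by logarithmic de Rham complexes, in the manner of Deligne and Zucker \cite{Zuc}. The top of the diamond is tied to the bottom by the support condition for the intersection complex. No hyperplane sections are needed, and the argument for Theorem \ref{thm:B} is local on $X$.

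\section{Preliminaries}

All complex spaces and varieties denoted by $X$ are reduced and of pure dimension $n$. We use analytic sheaves throughout; on complete varieties this makes no difference, by GAGA. Hodge filtrations are decreasing.

\subsection{Mixed Hodge modules}
We use Saito's theory in two settings. In the \emph{algebraic setting}, $\cN$ is an object of $D^b\mathrm{MHM}(X)$ for a variety $X$. In the \emph{local analytic setting}, $\cN$ is an object of the bounded derived category of graded-polarizable mixed Hodge modules on a polydisc $M$, in the sense of \cite[\S2]{Sai90}, and we allow ourselves to shrink $M$. In both cases we write
$$\Omega^p(\cN)=\gr_F^p\DR(\cN)[p].$$
This is an exact functor with values in bounded complexes with coherent cohomology. If the cohomology modules of $\cN$ lie in degrees $\le e$, then $\Omega^p(\cN)\in D^{\le e-p}$. We need the following results.

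\begin{enumerate}
\item[(M1)] Direct images by projective morphisms, and by proper morphisms of varieties, are strict, have mixed Hodge modules as cohomology, and commute with the filtered de Rham functor \cite[2.3.7]{Sai88}, \cite[2.14, \S4]{Sai90}. In particular, on a complete variety,
$$\HH^q(X,\Omega^p(\cN))=\gr_F^pH^{p+q}(X,\cN).$$

\item[(M2)] We have $R\cH om(\Omega^p(\cN),\omega^\bullet)\simeq\Omega^{-p}(\dual\cN)$; see \cite[2.4]{Sai88}.

\item[(M3)] If $j$ is the inclusion of the complement of a divisor $\{g=0\}$, the exact functor $j_!j^{-1}$ on perverse sheaves lifts to mixed Hodge modules, together with its map to the identity. The lift depends only on the restriction to $\{g\ne0\}$ \cite[2.11, 2.17]{Sai90}. Taking iterated cones gives, for $Z=\{g_1=\dots=g_r=0\}$, a morphism $\cN\to\cN|_Z$ which lifts restriction to $Z$. For $Z=\{x\}$ this defines the mixed Hodge structures $H^k(\cN_x)$. Restriction preserves upper bounds on weights \cite[2.19, 2.26]{Sai90}.

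\item[(M4)] Let $j\colon S\to\overline S$ be the inclusion of the complement of a normal crossing divisor $D$ in a manifold. Let $V$ be a polarizable variation of Hodge structure on $S$ with quasi-unipotent local monodromy, regarded as a sheaf in degree $0$. Let $\overline\cV$ be its Deligne extension with residue eigenvalues in $(0,1]$, filtered by the extended Hodge bundles. Then $\DR(j_!V)\simeq\Omega^\bullet_{\overline S}(\log D)\otimes\overline\cV$ as filtered complexes \cite[3.11]{Sai90}.
\end{enumerate}

The next lemma passes from coherent sheaves to stalks. Arguments of this kind are familiar for rational singularities; compare \cite{Bur} and \cite[Proposition 1.1]{JS}.

\begin{lem}\label{lem:stalk}
Let $c$ and $k$ be integers. If $\cH^{k-a}(\Omega^a(\cN))_x=0$ for all $a\le c$, then $\gr_F^aH^k(\cN_x)=0$ for all $a\le c$.
\end{lem}

\begin{proof}
By hypothesis, $\cH^k(F^{a+1}\DR\,\cN)_x\to\cH^k(F^a\DR\,\cN)_x$ is surjective for all $a\le c$. The filtration is exhaustive, so
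$$\cH^k(F^{c+1}\DR\,\cN)_x\to\cH^k(\DR\,\cN)_x=H^k(\cN_x)_\C$$
is surjective. This map factors through $\cH^k(F^{c+1}\DR(\cN|_{\{x\}}))_x=F^{c+1}H^k(\cN_x)$.
\end{proof}

For a bounded complex $\cG$ with coherent cohomology, set
$$\dim\cG=\sup_t\,\big(t+\dim\Supp\cH^t\cG\big),$$
where $\dim\emptyset=-\infty$. The condition $\dim\cG\le e$ is stable under extensions.

\begin{lem}\label{lem:dim}
Suppose that $\dim\cG\le e$. Then $\DD_X\cG\in D^{\ge n-e}$. If $X$ is compact, then $\HH^t(X,\cG\otimes\cE)=0$ for all $t>e$ and all vector bundles $\cE$.
\end{lem}

\begin{proof}
By truncation and shifting we may assume that $\cG$ is a sheaf, with support of dimension $\le e$. Both statements are then standard.
\end{proof}

\subsection{The comparison map on a complex space}\label{scn:comparison}
The filtered Du Bois complex $\DB_X^\bullet$ of a complex space is constructed in \cite[\S4]{GN}. It is functorial and satisfies descent for proper modifications. Suppose that $X$ is a nowhere dense closed subspace of a manifold $M$. Let $\mu\colon M'\to M$ be a projective log resolution which is an isomorphism over $M\sm X$, and put $E=\mu^{-1}(X)_{\rm red}$. As in \cite{Ste}, descent gives a triangle of filtered differential complexes
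\begin{equation}\label{eqn:steenbrink}
R\mu_*\Omega^\bullet_{M'}(\log E)(-E)\to\Omega_M^\bullet\to\DB_X^\bullet\xrightarrow{+1}.
\end{equation}

The intersection complex underlies a polarizable Hodge module $\IC_X^H$ of weight $n$. Its filtered de Rham complex is defined by means of local embeddings; see \cite[\S2]{Sai88} and \cite{Sai91}. Put $I\DB_X^p=\Omega^p(\IC_X^H[-n])$. The polarization gives
\begin{equation}\label{eqn:selfdual}
\DD_X(I\DB_X^{n-p})\simeq I\DB_X^p.
\end{equation}

Let $f\colon Y\to X$ be a projective resolution; one exists if $X$ is compact, and locally in general. The decomposition theorem holds for projective morphisms of complex spaces (\cite[5.3.1]{Sai88}, \cite{Del}; see \cite[1.4]{Sai00}). Hence $\DR(\IC_X^H[-n])$ is a direct summand of $Rf_*\Omega_Y^\bullet$, compatibly with the filtrations and the rational structures. In particular $I\DB_X^p=0$ for $p<0$. Pullback to $Y$, followed by projection to this summand, defines
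$$\gamma\colon\DB_X^\bullet\to\DR(\IC_X^H[-n]),$$
which is the identity on the smooth locus. Its graded pieces are the maps $\gamma^p$, and we define $\cC^p$ by the triangle
\begin{equation}\label{eqn:cone}
\DB_X^p\xrightarrow{\gamma^p}I\DB_X^p\to\cC^p\xrightarrow{+1}.
\end{equation}

If $X$ is in the class $\mathscr C$, we can take $Y$ to be K\"ahler. The degeneration of the Hodge-de Rham spectral sequence and the Hodge decomposition then pass from $Y$ to the direct summand. Together with \eqref{eqn:selfdual} and Serre duality, this gives
\begin{equation}\label{eqn:IH-symmetry}
\dim\IH^{p,q}(X)=\dim\IH^{q,p}(X)=\dim\IH^{n-p,n-q}(X)=\dim\IH^{n-q,n-p}(X).
\end{equation}

When $X$ is a variety, $\gamma$ comes from a morphism $\Q_X^H\to\IC_X^H[-n]$; see \cite[4.5]{Sai90} and \cite[Theorem 0.2]{Sai00}. We denote its cone by $\cQ$. Up to shift, this is the RHM-defect object of \cite[\S6]{PP}. Its cohomology modules lie in degrees $[n-1-\lcdef(X),\,n-1]$, and
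\begin{equation}\label{eqn:Q}
H^k(\cQ_x)\simeq\rIH^k_x,\qquad \Omega^p(\cQ)\simeq\cC^p.
\end{equation}
On a complex space we need such an object only locally.

\begin{lem}\label{lem:local-model}
Every point of a complex space $X$ has a neighborhood, embedded in a polydisc $M$, for which there is a complex $\cQ$ of mixed Hodge modules on $M$ with the same properties.
\end{lem}

\begin{proof}
We start with a uniqueness remark. Morphisms in the derived category of filtered differential complexes on $M$ can be computed with filtered $\mathcal D_M$-modules, hence with graded modules over the Rees algebra \cite[2.1--2.2]{Sai88}. Consider such a morphism from a complex of mixed Hodge modules with cohomology in degrees $\le e$ to a single Hodge module placed in degree $e$. By strictness, the Rees complex of the source also has cohomology in degrees $\le e$, so the morphism is determined by the induced map on $\cH^e$. If the target has no nonzero submodule supported on a closed analytic set $T$, the morphism is therefore determined by its restriction to $M\sm T$.

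We may assume that $X=\{g_1=\dots=g_r=0\}$ is nowhere dense in $M$. Set $\Q_X^H=\Q_M^H|_X$. This is the cone of $\cA\to\Q_M^H$, where $\cA$ is the \v Cech complex formed by the extensions by zero of the constant Hodge module from the sets $\{\prod_{i\in I}g_i\neq0\}$, for $I\neq\emptyset$. Let $\cA'$ be the analogous complex on $M'$, for the functions $g_i\circ\mu$. It is a resolution of the extension by zero of $\Q^H_{M'\sm E}$, as one checks on the underlying perverse sheaves.

Since $\mu$ is an isomorphism over $M\sm X$, the direct image of a term of $\cA'$ has only one nonzero cohomology module, namely the corresponding term of $\cA$. By strictness, the filtered direct image of $\cA'$ is isomorphic to $\cA$. Thus (M1) and (M4) give
$$\DR(\cA)\simeq R\mu_*\Omega^\bullet_{M'}(\log E)(-E).$$
The maps from the two sides to $\Omega_M^\bullet$ agree on $M\sm X$, hence everywhere by the remark. Now \eqref{eqn:steenbrink} yields an isomorphism $\DR(\Q_X^H)\simeq\DB_X^\bullet$ compatible with the maps from $\Omega_M^\bullet$.

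The top cohomology module of $\Q_X^H$ lies in degree $n$, and has weights $\le n$ by (M3). The direct summand of $\gr^W_n\cH^n\Q_X^H$ with full support is $\IC_X^H$. We obtain a morphism $\Q_X^H\to\IC_X^H[-n]$ which is surjective on $\cH^n$ and is the identity on the smooth locus. It therefore lifts the canonical map $\Q_X\to\IC_X[-n]$, and by the remark it induces $\gamma$. We take $\cQ$ to be its cone.
\end{proof}

\subsection{Local Hodge numbers}
The local Hodge numbers obey two constraints, coming from the support condition and from complex conjugation.

\begin{lem}\label{lem:numbers}
(i) If $\ell^{a,b}$ is nonzero along a submanifold of dimension $d$, then $a+b+d\le n-1$.

\noindent
(ii) If $\ell^{a,b}(x)\neq0$, then $\ell^{a',b'}(x)\neq0$ for some $a',b'$ with $a'+b'=a+b$ and $0\le a'\le\min\{a,b\}$.
\end{lem}

\begin{proof}
Let $k=a+b$. For $k>0$, (i) is the support condition $\dim\Supp\cH^{k-n}(\IC_X)<n-k$. For $k=0$ it holds because $\rIH_x^0$ vanishes at smooth points.

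In (ii), the mixed Hodge structure $\rIH_x^k$ has weights $\le k$. It thus has a nonzero component of type $(a,e)$ with $e\le b$, and hence also one of type $(e,a)$. Take $a'=\min\{a,e\}$. Lemma \ref{lem:stalk}, applied to $\IC_X^H[-n]$ with $c=-1$, shows that $a'\ge0$.
\end{proof}

In particular, condition $D_{p,q}$ always holds if $p<0$ or $q<0$.

\section{Hodge-Du Bois symmetry I: complex spaces}

\subsection{From stalks to coherent sheaves}
The main tool is the following decomposition. It holds globally in the algebraic setting, and after shrinking $M$ in the local analytic setting.

\begin{prop}\label{prop:devissage}
(i) The object $\cN$ is an iterated extension of finitely many objects $j_!V[-k]$. Here $j$ is the inclusion of a locally closed submanifold $S$ of some pure dimension $d$, and $V$ is a polarizable variation of Hodge structure on $S$, of some weight $w$, with fibers $V_x=\gr^W_wH^k(\cN_x)$.

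\noindent
(ii) For each of these objects and each $p$, the complex $\Omega^p(j_!V[-k])$ is an iterated extension of complexes $\cG_a[-b]$, where
$$a\le p\le a+d,\qquad a+b=k,\qquad\gr_F^aV\neq0,$$
and where $\cG_a\in D^{\ge0}$ and $\dim\cG_a\le d$.
\end{prop}

\begin{proof}
(i) We use induction on the dimension $d$ of the support $Z$ of $\cN$. In the analytic setting, choose a function $g$ which does not vanish identically on any $d$-dimensional component of $Z$, such that $S=Z\sm\{g=0\}$ is smooth of pure dimension $d$ and the cohomology modules of $\cN$ are smooth on $S$. In the algebraic setting, choose an affine open subset $S\subset Z$ with these properties and with $\dim(Z\sm S)<d$.

The cone of $j_!j^{-1}\cN\to\cN$ is supported on $Z\sm S$, where it has the same stalks as $\cN$, so the induction hypothesis applies to it. On $S$, the module $\cH^{k+d}\cN$ is a shifted variation of mixed Hodge structure with fibers $H^k(\cN_x)$. The functor $j_!j^{-1}$ is exact. The truncations of $\cN$ and the weight filtrations of its cohomology modules therefore decompose $j_!j^{-1}\cN$ as required.

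(ii) Let $\pi\colon\overline S\to Z$ be a projective resolution of the closure of $S$ which is an isomorphism over $S$, such that $D=\overline S\sm S$ has normal crossings. By (M3), $j_!V$ is the direct image of the extension by zero of $V$ to $\overline S$. By (M1) and (M4),
$$\Omega^p(j_!V[-k])\simeq R\pi_*\,\gr_F^p\big(\Omega^\bullet_{\overline S}(\log D)\otimes\overline\cV\big)[p-k].$$
The graded complex on the right has $\cO$-linear differentials. Its term in degree $p-a$ is $\Omega^{p-a}_{\overline S}(\log D)\otimes\gr_F^a\overline\cV$, and after the shift this term sits in degree $k-a=b$. The stupid filtration gives the assertion, with
$$\cG_a=R\pi_*\big(\Omega^{p-a}_{\overline S}(\log D)\otimes\gr_F^a\overline\cV\big).$$
The sheaf $\cH^t\cG_a$ is supported where the fibers of $\pi$ have dimension $\ge t$, and this set has dimension $\le d-t$. Hence $\dim\cG_a\le d$.
\end{proof}

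We apply this to $\cQ$ and obtain the local form of Theorem \ref{thm:B}.

\begin{thm}\label{thm:local}
Let $X$ be a complex space satisfying $D_{p,q}$, for some integers $p$ and $q$. Then:

\noindent
(i) $\cC^s\in D^{\ge q+1}$ for all $s\le p$.

\noindent
(ii) $\dim\cC^s\le n-2-p$ for all $s\ge n-1-q$.
\end{thm}

\begin{proof}
Both statements are local. By Lemma \ref{lem:local-model} and Proposition \ref{prop:devissage}, we may assume that $\cC^s$ is an iterated extension of complexes $\cG_a[-b]$, each lying in $D^{\ge b}$ and of dimension $\le b+d$. Here $\ell^{a,b}$ is nonzero along a submanifold of dimension $d$. By Lemma \ref{lem:numbers}(i), the triples $(a,b,d)$ that occur satisfy
$$a\le s\le a+d\qquad\text{and}\qquad a+b+d\le n-1.$$
If $s\le p$, then $a\le p$, so $D_{p,q}$ forces $b\ge q+1$. This proves (i). If $s\ge n-1-q$, then $b\le n-1-(a+d)\le q$, so $D_{p,q}$ forces $a\ge p+1$. Hence $b+d\le n-1-a\le n-2-p$, which proves (ii).
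\end{proof}

\begin{cor}\label{cor:equiv}
For a complex space $X$, an integer $m\ge0$ and $k\in\mathbb Z\cup\{\infty\}$, the following are equivalent:

\noindent
(i) $\cH^b\cC^a=0$ whenever $a\le m$ and $a+b\le k$.

\noindent
(ii) $\ell^{a,b}$ vanishes identically whenever $a\le m$ and $a+b\le k$.

\noindent
(iii) $D_{p,q}$ holds whenever $\min\{p,q\}\le m$ and $p+q\le k$.

For $k=\infty$, each of them is equivalent to $D_m$.
\end{cor}

\begin{proof}
Lemma \ref{lem:stalk}, applied to $\cQ$, gives (i)$\Rightarrow$(ii). Lemma \ref{lem:numbers}(ii) gives (ii)$\Rightarrow$(iii), and Theorem \ref{thm:local}(i) gives (iii)$\Rightarrow$(i). For $k=\infty$, (i) is the definition of $D_m$.
\end{proof}

\begin{rmk}
For varieties satisfying $D_m$, the resulting bounds on $\cC^s$ are known. The bound $\cC^s\in D^{\ge m+1}$ is a theorem of Hiatt, in the form given in \cite[\S3]{Bur}. The bound $\dim\cC^s\le n-2-m$, and the vanishing of $\cC^s$ for $s\ge n-1-m$, follow from the arguments of \cite[\S\S6--7]{PP}. Pointwise descriptions of $D_m$, by local cohomology and by links, are given in \cite[Theorem D]{DOR}.
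\end{rmk}

\subsection{Symmetry via local Hodge numbers}
We now pass to global cohomology.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:local} and Lemma \ref{lem:dim} give
$$\HH^t(X,\cC^p\otimes\cE)=0\ \text{ for }t\le q,\qquad \HH^t(X,\cC^{n-q}\otimes\cE)=0\ \text{ for }t\ge n-p-1.$$
The two isomorphisms follow from the long exact sequences of \eqref{eqn:cone}. In the class $\mathscr C$, the numerical statements then follow from \eqref{eqn:IH-symmetry}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Put $\lambda=\lcdef(X)$ and work locally. The cohomology modules of $\dual\cQ$ lie in degrees $\le\lambda+1-n$, so (M2) gives
$$\DD_X\cC^a\simeq\Omega^{-a}(\dual\cQ)[-n]\in D^{\le\lambda+1+a}.$$
For $a\le m$ this complex is supported in dimension $\le n-c$. Hence $\dim\DD_X\cC^a\le n-c+\lambda+1+a$. By biduality and Lemma \ref{lem:dim}, we get $\cC^a\in D^{\ge c-\lambda-1-a}$. This is condition (i) of Corollary \ref{cor:equiv} for $k=c-2-\lambda$, and Theorem \ref{thm:B} applies.
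\end{proof}

\begin{ex}\label{ex:cone}
We use a variant of a construction of Cynk-Hulek \cite{CH}. Let $E$ be the elliptic curve with an automorphism of order $3$ fixing the origin, and let $k\ge3$. The group $\Gamma=\mu_3^k\rtimes S_k$ acts on $E^k$, with quotient $\PP^k$. Let $G$ be the kernel of $\det\colon\Gamma\to\mu_6$, and let $W=E^k/G$.

The cohomology of $W$ is the sum of the eigenspaces in $H^\bullet(E^k,\C)$ for the six powers of $\det$. The eigenspace for $\det^3$, the sign character, is $\bigwedge^kH^\bullet(\PP^1)=0$. The other nontrivial powers restrict to two characters of $\mu_3^k$, whose eigenspaces are the $G$-invariant lines $H^{k,0}(E^k)$ and $H^{0,k}(E^k)$. Thus
$$H^\bullet(W,\C)=H^\bullet(\PP^k,\C)\oplus H^{k,0}(E^k)\oplus H^{0,k}(E^k).$$

Let $Z$ be a normal projective cone over $W$, and let $X=Z\times T$ for any connected compact K\"ahler manifold $T$. The cone is a rational homology manifold away from its vertex, where the stalk of $\IC_Z$ is the primitive cohomology of $W$. So the only nonzero local Hodge numbers of $X$ are $\ell^{0,k}$ and $\ell^{k,0}$. By Theorem \ref{thm:B}, the diamond is symmetric at every $(p,q)$ with $p,q\le k-1$, which reaches cohomological degree $2k-2$. Yet symmetry fails on the boundary in degree $k$. Indeed $\h^{0,k}(X)=h^{0,k}(T)$, while $\cC^n=0$ gives
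$$\h^{n,n-k}(X)=\dim\IH^{0,k}(X)=h^{0,k}(T)+1.$$
\end{ex}

\subsection{Symmetry via partial rationality}
Normal pre-$m$-rational varieties satisfy $D_m$ by \cite[Proposition 9.4]{PSV}. We prove a version with a restricted range of degrees, by feeding Theorem \ref{thm:local}(ii) into an induction.

\begin{prop}\label{prop:rational}
Let $X$ be a normal complex space. If \eqref{eqn:star} holds for $0\le i\le m$ and $\max\{i,1\}\le j\le k-i$, then the conditions of Corollary \ref{cor:equiv} hold for $m$ and $k$.
\end{prop}

\begin{proof}
We show by induction on $s\le k$ that $\ell^{a,b}$ vanishes identically if $a+b=s$ and $\min\{a,b\}\le m$. For $s=0$ this holds because normal spaces are locally irreducible.

Let $s\ge1$ and $c=\min\{m,\lfloor s/2\rfloor\}$. Take $0\le i\le c$ and $j=s-i$. Then $\max\{i,1\}\le j\le k-i$, so \eqref{eqn:star} holds for $(i,j)$. The induction hypothesis implies $D_{j-1,i-1}$, and Theorem \ref{thm:local}(ii) gives $\dim\cC^{n-i}\le n-1-j$. By Lemma \ref{lem:dim}, $\DD_X\cC^{n-i}\in D^{\ge j+1}$. Dualizing \eqref{eqn:cone} and using \eqref{eqn:selfdual}, we get a triangle
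$$\DD_X\cC^{n-i}\to I\DB_X^i\to\DD_X(\DB_X^{n-i})\xrightarrow{+1}$$
whose outer terms have no cohomology in degree $j$. Hence $\cH^{s-i}(I\DB_X^i)=0$ for all $i\le c$.

Lemma \ref{lem:stalk}, applied to $\IC_X^H[-n]$, now shows that $\ell^{a',s-a'}$ vanishes for all $a'\le c$. If $a+b=s$ and $\min\{a,b\}\le m$, then $\min\{a,b\}\le c$. So $\ell^{a,b}$ vanishes by Lemma \ref{lem:numbers}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:rational}, with $m=p$ and $k=p+q$, gives $D_{p,q}$ and $D_{q,p}$. The first assertion follows from Theorem \ref{thm:B}. For the second, take $m=n$ and $k=n-1$. We obtain $\rIH_x^s=0$ for all $x$ and all $s\le n-1$, and this vanishing is automatic for $s\ge n$. Thus $\Q_X[n]\simeq\IC_X$, which means that $X$ is a rational homology manifold \cite{BM}.
\end{proof}

\section{Hodge-Du Bois symmetry II: the sharp range}

\subsection{Arbitrary singularities}
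On a variety, Proposition \ref{prop:devissage} applies globally. This lets us keep track of the dimensions of the strata and of the weights.

\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
Consider the exact sequence of mixed Hodge structures
\begin{equation}\label{eqn:les}
H^{p+q-1}(X,\cQ)\to H^{p+q}(X,\Q)\to\IH^{p+q}(X,\Q)\to H^{p+q}(X,\cQ).
\end{equation}
The third term is pure of weight $p+q$. By strictness, it suffices to prove that for all $p$ and $q$,
\begin{align*}
\gr_F^pH^{p+q}(X,\cQ)\neq0&\implies(p,q)\in\Sigma(X),\\
\gr_F^p\gr^W_{p+q}H^{p+q}(X,\cQ)\neq0&\implies(p,q)\in\Sigma_\pure(X).
\end{align*}
The functors $\gr_F^p$ and $\gr_F^p\gr^W_{p+q}$ are exact. So we may replace $\cQ$ by one of the objects $j_!V[-k]$ of Proposition \ref{prop:devissage}, where $V_x=\gr^W_w\rIH_x^k$ and $w\le k$.

If $\gr_F^pH^{p+q}(X,j_!V[-k])\neq0$, then $\HH^{q-b}(X,\cG_a)\neq0$ for one of the complexes $\cG_a$, by (M1). This forces $0\le q-b\le d$, and therefore
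$$(p,q)\in[a,a+d]\times[b,b+d].$$
Since $\gr_F^aV\neq0$, the function $\ell^{a,b}$ is nonzero along a component of $S$. Thus $(p,q)\in\Sigma(X)$.

Finally, $H^{p+q}(X,j_!V[-k])=H_c^{p+q-k}(S,V)$ has weights $\le p+q-k+w$ by \cite[4.5.2]{Sai90}. The weight $p+q$ can occur only if $w=k$. In that case $\ell_\pure^{a,b}$ is nonzero along a component of $S$, and $(p,q)\in\Sigma_\pure(X)$.
\end{proof}

\subsection{Sharpness}
To produce kernels we double the singular point without changing the intersection cohomology below the middle degree.

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
Let $r=\dim Z$. Isolated singularities are algebraic \cite[Theorem 3.8]{Art}, so there is a projective variety $X_1$ whose only singularity is $(Z,z)$. Take a very ample line bundle $L$, and a smooth divisor $B\in|L^{\otimes2}|$ avoiding $z$. Let $X_2\to X_1$ be the associated double cover. It has two singular points, both isomorphic to $(Z,z)$, and the covering involution exchanges them. The invariant and anti-invariant parts of $H^k(X_2,\cQ)$ are thus both isomorphic to $\rIH_z^k$, which is zero for $k\ge r$.

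The anti-invariant part of the direct image of $\IC_{X_2}$ is the extension by zero of a perverse sheaf on the affine variety $X_1\sm B$. By Artin vanishing \cite[4.1]{BBD}, the anti-invariant part of $\IH^k(X_2,\Q)$ is zero for $k<r$. So \eqref{eqn:les} embeds $\rIH_z^k$ in the kernel of $H^{k+1}(X_2,\Q)\to\IH^{k+1}(X_2,\Q)$. Consequently, on $X_2$,
\begin{equation}\label{eqn:ker}
\ell^{a,b}(z)\neq0\implies\ker\gamma^{a,b+1}\neq0.
\end{equation}

If the singularity is quasi-homogeneous, represent it by an affine variety $Z$ with a $\C^*$-action contracting it to $z$, and take $X_1$ to be a compactification of $Z$. The contraction shows that $\IH^k(Z,\Q)\to\cH^{k-r}(\IC_Z)_z$ is an isomorphism. The source has weights $\ge k$ and the target has weights $\le k$, so both are pure of weight $k$. The cokernel of $\IH^k(X_1,\Q)\to\IH^k(Z,\Q)$ embeds in $\IH^{k+1}_{X_1\sm Z}(X_1,\Q)$, which has weights $\ge k+1$. This cokernel is therefore zero, and $\IH^k(X_1,\Q)$ surjects onto $\rIH_z^k$. The invariant part of \eqref{eqn:les} now shows that, on $X_2$,
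\begin{equation}\label{eqn:coker}
\ell_\pure^{a,b}(z)\neq0\implies\operatorname{coker}\gamma^{a,b}\neq0.
\end{equation}

Take $X=X_2\times A$, where $A$ is an abelian variety of dimension $d$. The squares forming $\Sigma(X)$ and $\Sigma_\pure(X)$ have side $d$, and their lower corners are the pairs $(a,b)$ in \eqref{eqn:ker} and \eqref{eqn:coker} respectively. Since $H^{i,j}(A)\neq0$ for all $0\le i,j\le d$, the K\"unneth formula completes the proof.
\end{proof}

\begin{ex}
Let $(Z,z)$ be an ordinary double point of dimension $2m+3\le n$, and let $d=n-2m-3$. Its only nonzero local Hodge number is $\ell^{m+1,m+1}$. We get a projective $n$-fold with $m$-rational hypersurface singularities on which $\gamma^{p,q}$ fails to be an isomorphism exactly when
$$m+1\le p\le n-m-2\quad\text{and}\quad m+1\le q\le n-m-1.$$
This is the complement of the range obtained in \cite[\S7]{PP}. That range therefore cannot be enlarged using the level $m$ alone.
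\end{ex}

\section{The converse problem}

\subsection{Symmetry and Poincar\'e duality}
Let $X$ be projective, and let $L$ denote multiplication by an ample class. Intersection cohomology satisfies the hard Lefschetz theorem and the Hodge-Riemann relations \cite[5.3.1]{Sai88}, and its intersection pairing pulls back to the pairing $\int_X\alpha\cup\beta$ on $H^\bullet(X,\Q)$. We also use Weber's theorem \cite[Theorem 1.8]{Web} that the kernel of $H^k(X,\Q)\to\IH^k(X,\Q)$ is $W_{k-1}H^k(X,\Q)$.

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $\Lambda$ be the set of pairs $(p,q)$ with $\min\{p,q,n-p,n-q\}\le m$. Conditions (i) and (ii) are equivalent to the corresponding conditions for all $(p,q)\in\Lambda$. We drop $X$ from the notation.

\smallskip
\noindent
\emph{Step 1. Each of (i) and (ii) implies that $\gamma^{p,q}$ is injective for $(p,q)\in\Lambda$.}
For (ii) this is clear, since the pairing factors through intersection cohomology. For (i) we follow the counting argument of \cite[Lemma 3.23]{FL}. Fix $k$ and put $e=m+\max\{0,k-n\}$. Then $(p,k-p)\in\Lambda$ if and only if $\min\{p,k-p\}\le e$. Let $u^{a,b}=u^{b,a}$ be the Hodge-Deligne numbers of $H^k(X,\Q)$, which vanish for $a+b>k$. For every $t\le e$,
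$$0=\sum_{p\le t}\big(\h^{p,k-p}-\h^{k-p,p}\big)=\sum_{a\le t,\ b<k-t}u^{a,b}.$$
Taking $t=\min\{a,b\}$, we see that $u^{a,b}=0$ if $a+b<k$ and $\min\{a,b\}\le e$. Hence $\gr_F^pW_{k-1}H^k(X,\Q)=0$ for $(p,k-p)\in\Lambda$, and Weber's theorem applies.

\smallskip
\noindent
\emph{Step 2. The equivalence.}
We may now regard $H^{p,q}$ as a subspace of $\IH^{p,q}$ for $(p,q)\in\Lambda$. Its conjugate is $H^{q,p}$, because the image of $H^k(X,\Q)$ is a Hodge substructure. This shows that (ii) implies (i).

Assume (i), and let $(p,q)\in\Lambda$ with $r=n-p-q\ge0$. Hard Lefschetz and the equality of dimensions give an isomorphism
\begin{equation}\label{eqn:HL}
L^r\colon H^{p,q}\xrightarrow{\ \sim\ }H^{n-q,n-p}.
\end{equation}
Let $\alpha\in H^{p,q}$. By \eqref{eqn:HL} for $(p-1,q-1)$, we have $L^{r+1}\alpha=L^{r+2}\beta$ for some $\beta\in H^{p-1,q-1}$, so that $\alpha-L\beta$ is primitive. By induction, $H^{p,q}$ is the direct sum of its intersections with the summands of the Lefschetz decomposition of $\IH^{p,q}$. These summands are orthogonal for the form $\langle\alpha,L^r\overline{\alpha'}\rangle$, and on each of them a nonzero multiple of the form is positive definite. The form is therefore nondegenerate on $H^{p,q}$. Since $L^rH^{q,p}=H^{n-p,n-q}$, this proves (ii) for $p+q\le n$. The case $p+q>n$ follows by exchanging the two factors.

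\smallskip
\noindent
\emph{Step 3. There are no isolated points.}
Suppose that $x$ is an isolated point of $\bigcup_{p\le m}\Supp\cC^p$. Choose $p\le m$ and $q$ with $(\cH^q\cC^p)_x\neq0$. The cohomology modules of $\cQ$ lie in degrees $\le n-1$, so $r=n-p-q\ge1$. The part of $\cC^p$ supported at $x$ is a direct summand, and it provides a nonzero class $\xi\in\HH^q(X,\cC^p)$ with support at $x$. By Step 1, $\gamma^{p,q+1}$ is injective, so $\xi$ is the image of some $\alpha\in\IH^{p,q}$.

The operator $L$ is induced by the Chern class $\Q_X^H\to\Q_X^H(1)[2]$ of an ample line bundle. This morphism vanishes on a neighborhood of $x$ where the bundle is trivial. Hence $L\xi=0$, and so $L^r\alpha\in H^{n-q,n-p}$. By \eqref{eqn:HL} and hard Lefschetz, $\alpha\in H^{p,q}$. Then $\xi=0$, a contradiction.
\end{proof}

\subsection{Symmetric varieties with bad singularities}
The last assertion of Theorem \ref{thm:E} does not extend to components of positive dimension. The examples rest on the fact that, for a quotient by a finite group, the constant sheaf and the intersection complex are the invariant parts of the direct images of those upstairs.

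\begin{ex}\label{ex:curve}
Let $m\ge0$, and let $Z\subset\PP^{2m+4}$ be the quadric cone $x_1^2+\dots+x_{2m+4}^2=0$. Its quotient by the involution $x_1\mapsto-x_1$ is $\PP^{2m+3}$. Let the involution also act on an elliptic curve $E$, by a translation of order two, and let $X$ be the quotient of $Z\times E$. Then
$$H^\bullet(X,\Q)=\IH^\bullet(X,\Q)\simeq H^\bullet(\PP^{2m+3}\times E,\Q),$$
so the whole diamond is symmetric. The action is free, so $X$ has a curve of transversal ordinary double points. These are $m$-rational hypersurface singularities at which $D_{m+1}$ fails.

The dimension $2m+4$ is the smallest possible. In lower dimension, $D_m$ and Lemma \ref{lem:numbers} make $X$ a rational homology manifold outside a finite set, and symmetry then makes it one everywhere.
\end{ex}

\begin{prop}\label{prop:no-converse}
Let $y$ be a point of a normal variety $Y$. There are a normal projective variety $X$ and a point $x\in X$ such that $\ell^{a,b}(x)\ge\ell^{a,b}(y)$ for all $a,b$, while $H^\bullet(X,\Q)=\IH^\bullet(X,\Q)$ is isomorphic, as a Hodge structure, to the cohomology of a product of two projective spaces.
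\end{prop}

\begin{proof}
We may assume that $Y$ is irreducible and projective, of dimension $r$. Choose a finite morphism $Y\to\PP^r$. Let $Y'$ be the normalization of $Y$ in a Galois closure of $\C(Y)/\C(\PP^r)$, with Galois group $G$. The group $G$ acts faithfully on $P=\PP(\C\oplus\C[G])$, and trivially on its cohomology. Put $X=(Y'\times P)/G$. Since $Y'/G=\PP^r$, both $H^\bullet(X,\Q)$ and $\IH^\bullet(X,\Q)$ are identified with $H^\bullet(\PP^r,\Q)\otimes H^\bullet(P,\Q)$.

Let $y'\in Y'$ lie over $y$, let $t\in P$ have trivial stabilizer, and let $x$ be the image of $(y',t)$. Then $\rIH_x^k\simeq\rIH^k_{y'}$. This contains $\rIH_y^k$ as a direct summand, because $Y$ is the quotient of $Y'$ by a subgroup of $G$.
\end{proof}

\end{document}
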